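\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\Pm{\mathcal P}
\def\Q{\mathcal Q}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\U{\mathcal U}
\def\Cu{\mathcal C}
\def\Reg{\mathcal R}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Mbar{\overline{M}}
\def\Nbar{\overline{N}}
\def\Hcu{H_{\textup{cu}}}
\def\Psicu{{}^{\textup{cu}}\Psi}
\def\eps{\varepsilon}
\DeclareMathOperator{\op}{op}

\begin{document}
\title[Boundary problems on manifolds with polycylindrical ends]
{A short proof of the parametrix theorem for boundary problems on manifolds
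with polycylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krainer's theorem that an elliptic boundary value
problem for a cusp differential operator on a manifold with corners is Fredholm
in all weighted cusp Sobolev spaces, is regular up to the boundary and at
infinity, and has a parametrix in the cusp version of Boutet de Monvel's
calculus. We first invert the problem, after a finite rank modification, by
elementary estimates. A commutator identity then shows that the inverse is as
smooth at infinity as the coefficients. The only pseudodifferential results
used are the classical ones for a half-space.
\end{abstract}

\subjclass[2020]{Primary: 58J32; Secondary: 35J40, 35J70, 58J40}
\keywords{Boundary value problems, cylindrical ends, manifolds with corners,
cusp calculus, parametrices}

\maketitle

\section{Introduction}

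\noindent
We study elliptic boundary value problems on manifolds with polycylindrical
ends. Such a manifold arises from a compact manifold with corners when some of
the boundary hypersurfaces, the singular ones, are sent to infinity. Boundary
conditions are posed on the others. If $x$ defines a singular hypersurface, then
$t=-1/x$ is the coordinate along the corresponding end. Cusp operators are built
from $\partial_t$ and the remaining derivatives, with coefficients that are
smooth in $x$ up to $x=0$.

For compact manifolds with boundary, the parametrix of an elliptic problem is
described by the calculus of Boutet de Monvel \cite{BdM}. A cylindrical end
brings in a further ellipticity condition, the invertibility of an operator
family on the cross-section \cite{Kondratyev}. In the absence of boundary
conditions, parametrices of cusp operators are described by the cusp calculus
\cite{MazzeoMelrose,LauterMoroianu}. Krainer \cite{Krainer} combined the two
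calculi and proved Theorem~\ref{main} below. His proof sets up an algebra by
induction on the codimension, with a composition theorem at each stage. The
operator families at infinity are inverted within a parameter-dependent version
of that algebra, and the error of the parametrix is then removed one
hypersurface at a time by formal Neumann series.

Parts of the theorem have other proofs. Fredholm criteria in terms of limit
problems are due to Rabinovich \cite{Rabinovich} and to Volpert and Volpert
\cite{Volpert}, and uniform regularity estimates to Gro{\ss}e and Nistor
\cite{GrosseNistor}. These works do not place the parametrix in the cusp
calculus. Bohlen \cite{Bohlen} uses groupoids to construct parametrices on Lie
manifolds with boundary. They lie in a completed calculus and have compact
remainders.

We prove the whole theorem by inverting the problem first and examining the
inverse afterwards. A finite rank modification turns the problem into an
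invertible operator $\E$. Weighted estimates and the half-space parametrix show
that $\E^{-1}$ is a Boutet de Monvel operator with uniform bounds along the
ends. What remains is smoothness in $x$ at $x=0$. Since
$\partial_x=t^2\partial_t$, this property is tested by the operation
$\delta W=t^2[\partial_t,W]$, and
$$
\delta(\E^{-1})=-(t^2\E t^{-2})^{-1}\,(\delta\E)\,\E^{-1}.
$$
Each factor on the right is again a cusp problem or the inverse of one, so the
formula can be iterated. This treats all corners at once. We need no composition
theorem for the cusp calculus, no parameter-dependent parametrices, no
expansions at the singular hypersurfaces, and no order reductions. From
\cite{Krainer} we take only definitions. We do not reprove the results of that
paper on general pseudodifferential problems, which are not part of the theorem.

The individual devices are known. The Fredholm property is obtained by the usual
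patching of model inverses, with Agmon's idea \cite{Agmon} of handling a large
parameter on a cylinder. The finite rank modification is a Grushin problem
\cite{SjostrandZworski}. Conjugation by slowly varying weights goes back to
Combes and Thomas \cite{CombesThomas}; see \cite{Shubin} for its use on Green's
functions. Recognizing inverses by commutators is the method of Beals
\cite{Beals}. Its closest applications to our situation are the spectral
invariance theorems of Schrohe \cite{Schrohe99} for boundary problems on
noncompact manifolds, and of Lauter, Monthubert, and Nistor \cite{LMN} for cusp
algebras without boundary conditions. Our contribution is to combine these
devices so that they give Krainer's parametrix directly.

Section~\ref{sec-setting} recalls the definitions, states the theorem, and
deduces it from the properties of $\E^{-1}$. These are established in
Section~\ref{sec-inverse}.

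\section{Cusp boundary value problems on manifolds with corners}
\label{sec-setting}

\subsection{Manifolds with corners}

The setting is that of \cite[Section~2]{Krainer}. Let $\Mbar$ be a compact
$n$-dimensional manifold with corners, with interior $M$ and embedded boundary
hypersurfaces. The \emph{regular} hypersurfaces are pairwise disjoint, and
$\Gamma$ denotes their union. The \emph{singular} ones are $H_1,\ldots,H_k$,
with defining functions $x_1,\ldots,x_k$. We put
$$
\Nbar=\Mbar\setminus\textstyle\bigcup_iH_i,\qquad t_i=-1/x_i,\qquad
t=(t_1,\ldots,t_k),\qquad x^\alpha=\prod_ix_i^{\alpha_i}.
$$

Every hypersurface has a collar in which all bundles are pull-backs, and these
product structures are compatible at the corners. We choose $\eps$ so small that
they exist on collars of width $3\eps$. By making each defining function
constant away from its hypersurface, we arrange that in each collar the other
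defining functions are independent of the collar coordinate. Fix
$\omega\in C_0^\infty([0,2\eps))$ with $\omega=1$ on $[0,\eps]$, and set
$$
V_i=\omega(x_i)\partial_{t_i},\qquad
\partial=\omega(x_\Gamma)\partial_{x_\Gamma},
$$
where $x_\Gamma$ defines $\Gamma$. The $V_i$ are tangent to $\Gamma$, and $V_i$
commutes with $V_j$ and $t_j$ for $j\neq i$.

A \emph{box} is a compact product of intervals in a coordinate patch, with
coordinates and bundle frames compatible with the collars. For each defining
function $x$ we require that $x$ be one of the coordinates if the box meets
$\{x\le2\eps\}$, and that the box lie in $\{x<\eps\}$ if it meets $\{x=0\}$.
Every point has a neighborhood that is a box. Replacing the coordinates $x_i$ by
$t_i$, we regard the part of a box in $\Nbar$ as a possibly unbounded subset of
$\overline{\R}^n_+$, or of $\R^n$ if it misses $\Gamma$. Derivatives and
distances in a box refer to these coordinates.

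\subsection{Cusp operators and Sobolev spaces}

A \emph{cusp differential operator} is one whose coefficients in each box are
smooth on $\Mbar$. They then belong to the space $C_b^\infty$ of functions with
bounded derivatives of all orders. The spaces $\Hcu^s(\Mbar)$ and
$\Hcu^s(\Gamma)$ are obtained from the usual Sobolev spaces in finitely many
boxes by a partition of unity. The intersection of all $x^\alpha\Hcu^s$ is the
space $\dot C^\infty$ of smooth sections that vanish to infinite order on the
singular hypersurfaces.

We recall the calculus of \cite[Section~3]{Krainer}. Its elements are families
of operators on $\dot C^\infty$, between sections over $\Mbar$ or $\Gamma$, that
depend on $\lambda\in\Lambda=\R^q$, $q\ge0$. A family is \emph{residual} of type
$d$ if it has the form $\sum_{j\le d}R_j\partial^j$, where the kernels of the
$R_j$ are $\dot C^\infty$ in both variables and Schwartz in $\lambda$.

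\begin{definition}\label{calculus}
The Fr\'echet spaces $\Psicu^{\mu,d}(\Mbar,\Lambda)$ are defined by induction on
the codimension. A family $W$ belongs to $\Psicu^{\mu,d}(\Mbar,\Lambda)$ if the
following holds for $\varphi,\psi\in C^\infty(\Mbar)$.
\begin{enumerate}[i)]
\item If the supports of $\varphi$ and $\psi$ are disjoint and no $H_i$ meets
both, then $\varphi W\psi$ is residual of type $d$.
\item If both supports lie in $\Nbar$, then $\varphi W\psi$ is a classical
parameter-dependent Boutet de Monvel operator on $\Nbar$ of order $\mu$ and type
$d$.
\item If both supports lie in $\{x_i<\eps\}$, then
$$
\varphi W\psi=a(x_i,D_{t_i},\lambda)+C(\lambda),\qquad
a\in C^\infty\bigl([0,\eps),\Psicu^{\mu,d}(H_i,\R\times\Lambda)\bigr).
$$
Here $a$ is quantized as a left symbol in $t_i$, and $C$ is an integral operator
in $x_i$ with kernel in
$\dot C^\infty([0,\eps)^2,\Psicu^{-\infty,d}(H_i,\Lambda))$. If
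$H_i\cap\Gamma=\emptyset$, there are no boundary entries and no type.
\end{enumerate}
\end{definition}

Orders are normalized so that an operator of order $\mu$ lowers the Sobolev
index by $\mu$. For potential operators, which map from $\Gamma$ to $\Mbar$, the
definition applies to every real $\mu$.

\subsection{Elliptic boundary problems}

Let $A:E\to F$ and $B_j:E\to F_j$, $j=1,\ldots,p$, be cusp differential
operators of orders $m$ and $m_j$, and let $\gamma$ denote restriction to
$\Gamma$. Put $d=\max_jm_j+1$ (or $d=0$ if $p=0$) and $d'=\max\{0,d-m\}$. Call
$s$ \emph{admissible} if $s>\max\{m,d\}-\frac12$. On a manifold without regular
boundary every real $s$ is admissible. For admissible $s$ we consider
\begin{equation}\label{bvp}
\begin{gathered}
\A=(A,\gamma B_1,\ldots,\gamma B_p)^{\textup{tr}}:\X^s\to\Y^s,\\
\X^s=\Hcu^s(\Mbar,E),\qquad
\Y^s=\Hcu^{s-m}(\Mbar,F)\oplus\bigoplus_j\Hcu^{s-m_j-1/2}(\Gamma,F_j).
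\end{gathered}
\end{equation}
Both norms are written $\|\cdot\|_s$. Setting $x_i=0$ in the coefficients and
replacing $D_{t_i}$ by $\tau\in\R$ gives the \emph{conormal symbol}
$N_i(\tau):\X^s(H_i)\to\Y^s(H_i)$, a family of problems on $H_i$.

\begin{definition}
$\A$ is \emph{cusp-elliptic} if, in every box and up to the singular
hypersurfaces, the principal symbol of $A$ is invertible and the
Shapiro-Lopatinsky condition holds on $\Gamma$. It is \emph{elliptic} if, in
addition, for each $i$ there is an $s$ admissible for $H_i$ such that
$N_i(\tau)$ is invertible for all $\tau\in\R$.
\end{definition}

\begin{theorem}[Krainer]\label{main}
Let $\A$ be elliptic, let $s,s'$ be admissible, and let $\alpha,\beta\in\R^k$.
\begin{enumerate}[a)]
\item $\A:x^\alpha\X^s\to x^\alpha\Y^s$ is a Fredholm operator.
\item If $u\in x^\beta\X^{s'}$ and $\A u\in x^\alpha\Y^s$, then
$u\in x^\alpha\X^s$. In particular, the kernel of $\A$ lies in
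$\dot C^\infty(\Mbar,E)$ and does not depend on $s$ and $\alpha$.
\item There is a parametrix
$\Pm=\begin{pmatrix}P^++G&K_1&\cdots&K_p\end{pmatrix}$ in the cusp calculus such
that $\A\Pm-1$ and $\Pm\A-1$ are residual. Here $P^+$ is a truncated
pseudodifferential operator of order $-m$, $G$ is a singular Green operator of
order $-m$ and type $d'$, and $K_j$ is a potential operator of order
$-m_j-\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an admissible $s_0$. By Proposition~\ref{fredholm},
$\A:\X^{s_0}\to\Y^{s_0}$ is Fredholm. Let $n_+$ and $n_-$ be the dimensions of
its kernel and cokernel. Choose $S_+:\X^{s_0}\to\C^{n_+}$, given by integration
against sections in $C_0^\infty(M)$, that is injective on the kernel. Smooth
data with compact support in $\Nbar$ are dense in $\Y^{s_0}$, so there is a map
$S_-$ from $\C^{n_-}$ onto a complement of the range consisting of such data.
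Then
$$
\E=\begin{pmatrix}\A&S_-\\S_+&0\end{pmatrix}:
\X^{s_0}\oplus\C^{n_-}\to\Y^{s_0}\oplus\C^{n_+}
$$
is invertible. By Proposition~\ref{weights} it is invertible for all admissible
$s$ and all weights $x^\alpha$, and the inverses agree. This gives a), with
index $n_+-n_-$. It also gives b), because $(u,0)=\E^{-1}(\A u,S_+u)$. Now write
$$
\E^{-1}=\begin{pmatrix}\Pm&\Pm_+\\\Pm_-&*\end{pmatrix},\qquad\text{so that}\qquad
1-\Pm\A=\Pm_+S_+,\quad 1-\A\Pm=S_-\Pm_-.
$$
By Theorem~\ref{inverse} and Proposition~\ref{recognition}, the entries of $\Pm$
lie in the cusp calculus and have the stated orders and type. The splitting
$P^++G$ is given in Remark~\ref{splitting}. By Theorem~\ref{inverse} again,
$\Pm_+$ takes values in $\dot C^\infty$, and $\Pm_-$ is given by pairing the
data and their derivatives $\partial^j$, $j\le d'$, with sections in
$\dot C^\infty$. Hence both remainders are residual.
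\end{proof}

\section{The inverse of an elliptic boundary problem}\label{sec-inverse}

In this section a \emph{problem} is an operator
$$
\D=\A+S=\begin{pmatrix}\A&S_-\\S_+&0\end{pmatrix},
$$
where $\A$ is any operator \eqref{bvp} of orders at most $m$ and $m_j$, the map
$S_+$ is integration against sections in $C_0^\infty(M)$, and $S_-$ takes values
in smooth data with compact support in $\Nbar$. We allow $n_\pm=0$, and we call
$\D$ cusp-elliptic if $\A$ is. The spaces $\C^{n_\mp}$ are included in $\X^s$
and $\Y^s$. We regard them as spaces of sections over one extra point $o$ with
$t_i(o)=-1$. Functions of $t$ act there by their values, and vector fields act
by zero.

The argument has three steps:
\begin{itemize}
\item Sections~\ref{subsec-local} and~\ref{subsec-fredholm} prove regularity and
the Fredholm property without weights.
\item Section~\ref{subsec-uniform} introduces the weights and describes the
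inverse up to uniform bounds.
\item Section~\ref{subsec-smooth} shows that the inverse is smooth at infinity.
\end{itemize}

\subsection{Local parametrices}\label{subsec-local}

Let $\B(\Lambda)$ denote the classical Boutet de Monvel operators on
$\overline{\R}^n_+$ whose symbol estimates are uniform in the space variables.
The parameter $\lambda$ counts as an additional tangential covariable, and is
absent unless indicated. We use the following standard facts
\cite[Chapters~2 and~3]{Grubb}, \cite{BdM,GrubbKokholm,Schrohe01}, and their
analogues on $\R^n$.
\begin{enumerate}[(B1)]
\item Orders add under composition. If the factors have types $d_1$ and $d_2$,
and the interior entry of the right factor has order $\mu_2$, then the product
has type $\max\{d_1+\mu_2,d_2\}$. An entry of order $\mu$ and type $d_1$
preserves Schwartz functions and maps $H^s$ to $H^{s-\mu}$ for
$s>d_1-\frac12$. No restriction on $s$ is needed for entries that act on
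boundary data.
\item An operator of order $-\infty$ and type $d_1$ has the form
$\sum_{j\le d_1}R_j\partial_n^j$, where all derivatives of the kernels of the
$R_j$ decrease rapidly in $|z-z'|$ and $\lambda$. Kernels in $C_0^\infty$ define
operators of order $-\infty$. If $W\in\B(\Lambda)$, and
$\varphi,\psi\in C_b^\infty$ have supports at positive distance, then
$\varphi W\psi$ has order $-\infty$.
\item A differential problem $\A$ with $C_b^\infty$ coefficients that satisfies
the ellipticity and Shapiro-Lopatinsky conditions uniformly has a parametrix
$Q\in\B$. Its entries have orders $-m$ and $-m_j-\frac12$, its type is $d'$, and
its pseudodifferential part is the usual parametrix of $A$. The remainders
$\A Q-1$ and $Q\A-1$ have order $-\infty$ and types $d'$ and $\max\{m,d\}$.
\end{enumerate}

Fix finitely many pairs of boxes $\Omega_\nu\subset U_\nu$, each pair in the
same coordinates, with $U_\nu$ a neighborhood of $\Omega_\nu$. We choose them so
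that there is a partition of unity $\varphi_\nu\in C^\infty(\Mbar)$ with
$\varphi_\nu$ supported in $\Omega_\nu$. Let $\chi_\nu\in C^\infty(\Mbar)$ be
supported in $U_\nu$ and equal to $1$ near $\Omega_\nu$. A \emph{box operator}
is an element of $\B(\Lambda)$, in the coordinates of some $U_\nu$, whose kernel
is supported in $U_\nu\times\Omega_\nu$. Box operators and the functions
$\varphi_\nu,\chi_\nu$ are zero at $o$.

Let $\A$ be cusp-elliptic. Compose its coefficients with a smooth map that acts
on each coordinate separately, is the identity near $U_\nu$, and takes values in
a slightly larger box. The result is defined on the whole half-space or space,
and it is uniformly elliptic because boxes are compact in $\Mbar$. Let $Q_\nu$
be its parametrix from (B3). For a box operator $W$ in $U_\nu$ we have
\begin{equation}\label{local}
\A\chi_\nu Q_\nu W-W=(\chi_\nu-1)W+\chi_\nu(\A Q_\nu-1)W+[\A,\chi_\nu]Q_\nu W.
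\end{equation}
By (B1)--(B3) the right side has order $-\infty$. So does
$$
\varphi_\nu Q_\nu\chi_\nu\A-\varphi_\nu
=\varphi_\nu(Q_\nu\A-1)\chi_\nu-\varphi_\nu Q_\nu[\A,\chi_\nu].
$$
Put $\Q=\sum\chi_\nu Q_\nu\varphi_\nu$ and $\Q'=\sum\varphi_\nu Q_\nu\chi_\nu$.
Taking $W=\varphi_\nu$ in \eqref{local} and summing over $\nu$, we see that for
$\D=\A+S$ and all admissible $s,s'$ the operators
\begin{equation}\label{smoothing}
\Q,\Q':\Y^s\to\X^s,\qquad \D\Q-1:\Y^{s'}\to\Y^s,\qquad \Q'\D-1:\X^{s'}\to\X^s
\end{equation}
are bounded.

\begin{lemma}\label{regularity}
Let $\D$ be cusp-elliptic, and let $s,s'$ be admissible.
\begin{enumerate}[a)]
\item If $u\in\X^{s'}$ and $\D u\in\Y^s$, then $u\in\X^s$ and
$\|u\|_s\le C(\|\D u\|_s+\|u\|_{s'})$.
\item If $\D:\X^{s'}\to\Y^{s'}$ is invertible, then so is $\D:\X^s\to\Y^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), write $u=\Q'\D u-(\Q'\D-1)u$. In b), injectivity follows from a). If
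$f\in\Y^s$, then $f-\D\Q f$ lies in $\Y^{s'}\cap\Y^s$. It therefore equals
$\D v$ for some $v\in\X^{s'}$, and $v\in\X^s$ by a).
\end{proof}

\subsection{The Fredholm property}\label{subsec-fredholm}

Let $\A$ be elliptic, and let $\A_i=N_i(D_{t_i})$ be the model problem on the
cylinder $\R\times H_i$. When $\R$ is compactified by $1/|t_i|$ at both ends,
$\A_i$ is itself a cusp-elliptic problem on a manifold with corners. Thus
Lemma~\ref{regularity} applies to it.

\begin{lemma}
$\A_i:\X^s(\R\times H_i)\to\Y^s(\R\times H_i)$ is invertible for all admissible
$s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{regularity}\,b) we may take the $s$ for which all $N_i(\tau)$ are
invertible. Let $\Pi_r$ be the Fourier projection in $t_i$ onto $|\tau|\le r$,
where $r\ge1$. It is bounded on both spaces, commutes with $\A_i$, and tends
strongly to $1$ as $r\to\infty$. On its range, the two norms are equivalent to
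those of $L^2(\R,\X^s(H_i))$ and $L^2(\R,\Y^s(H_i))$. Since $N_i(\tau)^{-1}$ is
continuous in $\tau$, the map $\A_i:\Pi_r\X^s\to\Pi_r\Y^s$ is an isomorphism for
every $r$. In particular $\A_i$ has dense range.

Fix an admissible $s'<s$. If $\Pi_ru=0$, then $\|u\|_{s'}\le Cr^{s'-s}\|u\|_s$
by Plancherel's formula. For large $r$, Lemma~\ref{regularity}\,a) then gives
$\|u\|_s\le C\|\A_iu\|_s$. So $\A_i$ is bounded below on both the kernel and the
range of $\Pi_r$, and hence on $\X^s$.
\end{proof}

\begin{proposition}\label{fredholm}
If $\A$ is elliptic and $s$ is admissible, then $\A:\X^s\to\Y^s$ is Fredholm.
\end{proposition}

\begin{proof}
Let $\rho\in C^\infty(\R)$ be $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. For
large $L$ put $\rho_i=\rho(|t_i|/L)$ and
$$
\phi_0=\prod_j(1-\rho_j),\qquad \phi_i=\rho_i\prod_{j<i}(1-\rho_j),\qquad
\psi_i=\rho(1+|t_i|/L).
$$
Then $\phi_0+\sum_i\phi_i=1$ and $\psi_i\phi_i=\phi_i$, the function $\phi_0$
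has compact support in $\Nbar$, and all these functions are bounded in
$C_b^\infty$ uniformly in $L$. The derivatives of $\psi_i$ are $O(1/L)$. On its
support $x_i\le1/L$, so there the coefficients of $\A-\A_i$ and all their
derivatives are $O(1/L)$. Identifying the collar of $H_i$ with a half-cylinder,
we find that $\A\psi_i-\psi_i\A_i$ and $\psi_i\A-\A_i\psi_i$ have norm $O(1/L)$
from $\X^s$ to $\Y^s$. Hence
\begin{align*}
\A\Bigl(\Q\phi_0+\sum_i\psi_i\A_i^{-1}\phi_i\Bigr)&=1+O(1/L)+(\A\Q-1)\phi_0,\\
\Bigl(\phi_0\Q'+\sum_i\phi_i\A_i^{-1}\psi_i\Bigr)\A&=1+O(1/L)+\phi_0(\Q'\A-1).
\end{align*}
The last term in each line is compact by \eqref{smoothing} and Rellich's
theorem. For large $L$, therefore, $\A$ has right and left inverses modulo
compact operators.
\end{proof}

\subsection{Uniform bounds for the inverse}\label{subsec-uniform}

For $\alpha,c\in\R^k$ let
$w_{\alpha,c}=\prod_i\langle t_i-c_i\rangle^{-\alpha_i}$. The space
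$w_{\alpha,c}\X^s$, with norm $\|w_{\alpha,c}^{-1}u\|_s$, coincides as a set with
$x^\alpha\X^s$, and likewise for $\Y^s$. Call an operator \emph{tame} if, for
every $\alpha$ and every admissible $s$, it is bounded between
$w_{\alpha,c}\X^s$ and $w_{\alpha,c}\Y^s$, in the appropriate direction, with a
bound independent of $c$. From now on $\E$ denotes a cusp-elliptic problem that
is invertible $\X^s\to\Y^s$ for some admissible $s$.

\begin{proposition}\label{weights}
Every problem $\D$ is tame. The problem $\E$ is invertible
$x^\alpha\X^s\to x^\alpha\Y^s$ for all $\alpha$ and all admissible $s$. The
inverses agree on the intersections of their domains, and $\E^{-1}$ is tame.
\end{proposition}

\begin{proof}
Fix $s$ and $\alpha$. For $L\ge1$ put
$w_L=\prod_i\langle(t_i-c_i)/L\rangle^{-\alpha_i}$. All derivatives of positive
order of $\log w_L$ are $O(1/L)$, uniformly in $c$. In particular,
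$w_L/w_L(o)=1+O(1/L)$ on the compact supports that occur in $S_\pm$. It follows
that
$$
\|w_L^{-1}\D w_L-\D\|_{\X^s\to\Y^s}\le C/L,
$$
with $C$ independent of $c$ and $L$. The case $L=1$ shows that $\D$ is tame. By
Lemma~\ref{regularity}\,b), $\E:\X^s\to\Y^s$ is invertible. So for a fixed large
$L$, the operators $w_L^{-1}\E w_L$ have inverses bounded uniformly in $c$. The
quotient $w_L/w_{\alpha,c}$ and its reciprocal are bounded in $C_b^\infty$
uniformly in $c$, and we obtain the same statement for $w_{\alpha,c}$. The
inverses agree because any two of the spaces $x^\alpha\X^s$ lie in a third, on
which $\E$ is injective.
\end{proof}

\begin{definition}
Let $\Reg(\Mbar,\Lambda)$ consist of the operators
$\sum_{j\le d'}R_j\partial^j$ for which the kernel $\kappa$ of each $R_j$
satisfies
\begin{equation}\label{kernel}
|D_zD'_{z'}\partial_\lambda^\beta\kappa(z,z',\lambda)|
\le C\langle t(z)-t(z')\rangle^{-r}\langle\lambda\rangle^{-r}
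\end{equation}
for all $r$, $\beta$, and cusp differential operators $D,D'$. Here $z$ and $z'$
range over $\Nbar$, $\partial\Nbar$, or $\{o\}$, according to the entry. For
given orders, $\U(\Mbar,\Lambda)$ is the sum of $\Reg(\Mbar,\Lambda)$ and the
spaces of box operators of these orders and type $d'$. It carries the Fr\'echet
topology of a nondirect sum.
\end{definition}

Both spaces are bimodules over $C^\infty(\Mbar)$ and act on $\dot C^\infty$. In
a box $|t(z)-t(z')|\le|z-z'|+C$, so by (B2) box operators of order $-\infty$ and
type $d'$ belong to $\Reg$.

The parameter is needed only in Proposition~\ref{recognition}. Until then we
omit it, and use the operators that map $\Y^s$ to $\Y^s$ or to $\X^s$ with the
natural orders. That is, $E$, $F$, and $F_j$ are given the degrees $0$, $m$, and
$m_j+\frac12$, and the order of an entry is the degree of its target minus the
degree of its source.

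\begin{proposition}\label{module}
Left multiplication by a problem $\D$, or by $\E^{-1}$, maps $\U$ to $\U$.
Moreover, $\E^{-1}\in\Q+\Reg\subset\U$.
\end{proposition}

\begin{proof}
We first show that left multiplication by a tame operator preserves $\Reg$. The
estimates \eqref{kernel} are equivalent to the following statement: for all $s$,
$\alpha$, and $D'$, the section $D'_{z'}\kappa(\cdot,z')$ is bounded in the
Sobolev space of index $s$ with weight $w_{\alpha,t(z')}$, uniformly in $z'$.
One direction is the Sobolev embedding theorem. The other holds because
$\langle t-c\rangle^{-k-1}$ is integrable in each box, uniformly in $c$. A tame
operator applied in the variable $z$ commutes with $D'_{z'}$ and preserves these
bounds. This proves the claim, which applies to $\D$ and $\E^{-1}$ by
Proposition~\ref{weights}.

Now let $W\in\U$ be a box operator in $U_\nu$. If it maps to $\X^s$, then
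$\A W$ is a box operator of type $d'$ by (B1). Also $SW=S_+W\in\Reg$. To see
this, cut off the sections defining $S_+$ to the coordinate patch and multiply
$S_+$ by a test function. The result has order $-\infty$, and (B1) and (B2)
apply to its product with $W$. Thus $\D W\in\U$.

If $W$ maps to $\Y^s$, put $W'=\chi_\nu Q_\nu W$, with $Q_\nu$ the local
parametrix for $\E$. This is a box operator of type $d'$. By \eqref{local} and
the preceding paragraph, $\E W'=W+R$ with $R\in\Reg$. Hence
$$
\E^{-1}W=W'-\E^{-1}R\in W'+\Reg.
$$
Finally, the identity of $\Y^s$ is the sum of the box operators $\varphi_\nu$
and the identity at $o$, which lies in $\Reg$. This gives the last assertion.
\end{proof}

\subsection{Smoothness at infinity}\label{subsec-smooth}

For operators on $\dot C^\infty$ define
$$
\delta_iW=t_i^2[V_i,W],\qquad \theta_iW=t_i^2Wt_i^{-2}.
$$
The map $\theta_i$ is multiplicative, and
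\begin{equation}\label{leibniz}
\delta_i(WW')=(\delta_iW)W'+(\theta_iW)(\delta_iW').
\end{equation}
Let $\Cu(\Mbar,\Lambda)$ be the largest subspace of $\U(\Mbar,\Lambda)$ that is
invariant under all $\delta_i$ and $\theta_i$. It is a Fr\'echet space with the
$\U$-seminorms of $\Theta W$, where $\Theta$ runs through all finite
compositions of these operations. For $\varphi\in C^\infty(\Mbar)$ we have
$\theta_i\varphi=\varphi$ and
$\delta_i\varphi=\omega(x_i)\partial_{x_i}\varphi\in C^\infty(\Mbar)$. By
\eqref{leibniz}, $\Cu$ is therefore a bimodule over $C^\infty(\Mbar)$.

\begin{theorem}\label{inverse}
$\E^{-1}$ belongs to $\Cu$. Its entries from or to the point $o$ are sums of
terms $R_j\partial^j$, $j\le d'$, with kernels in $\dot C^\infty$.
\end{theorem}

\begin{proof}
If $\D$ is a problem, then so is $\delta_i\D$. Indeed, for $x_i<\eps$ the
operation $\delta_i$ applies $\partial_{x_i}$ to the coefficients of $A$ and the
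$B_j$. Elsewhere $t_i$ is smooth on $\Mbar$, and the commutator with $V_i$ does
not raise orders. Moreover, $V_i$ commutes with $\gamma$, and $\delta_iS$ has
the same form as $S$. The operation $\theta_i$ replaces $\partial_{t_i}$ by
$\partial_{t_i}+2x_i$ near $H_i$, so $\theta_i\D$ is a problem with the same
principal symbols as $\D$. By Proposition~\ref{weights}, $\theta_i\E$ is again
invertible, and \eqref{leibniz} gives
$$
\theta_i(\E^{-1})=(\theta_i\E)^{-1},\qquad
\delta_i(\E^{-1})=-(\theta_i\E)^{-1}(\delta_i\E)\,\E^{-1}.
$$
Consider all products
$$
\E_0^{-1}\D_1\E_1^{-1}\cdots\D_l\E_l^{-1},\qquad l\ge0,
$$
where the $\D_j$ are problems and the $\E_j$ are invertible cusp-elliptic
problems. By these formulas and \eqref{leibniz}, their span is invariant under
all $\delta_i$ and $\theta_i$. By Proposition~\ref{module} it is contained in
$\U$. Hence it is contained in $\Cu$. The entries that involve $o$ lie in
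$\Reg$, and the last assertion is \eqref{kernel} with one variable equal to $o$.
\end{proof}

It remains to compare $\Cu$ with Definition~\ref{calculus}. We now consider a
single entry of order $\mu$, from $\Mbar$ or $\Gamma$ to $\Mbar$, and allow any
finite family of pairs of boxes in the definition of $\U$.

\begin{proposition}\label{recognition}
$\Cu(\Mbar,\Lambda)$ is continuously embedded in
$\Psicu^{\mu,d'}(\Mbar,\Lambda)$.
\end{proposition}

\begin{proof}
We argue by induction on the codimension. Continuity follows from the inclusion
by the closed graph theorem. Let $W\in\Cu(\Mbar,\Lambda)$. Condition ii) of
Definition~\ref{calculus} holds for every element of $\U$. In the situation of
i), we have $\varphi W\psi\in\Reg$ by (B2). Each $t_i$ is bounded on one of the
two supports, so $|t(z)|+|t(z')|\le C\langle t(z)-t(z')\rangle$ on their
product. Thus \eqref{kernel} shows that $\varphi W\psi$ is residual. If there
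are no singular hypersurfaces, the proof is complete.

For iii), fix $H=H_i$. A box that meets the support of $\omega(x_i)$ is the
product of an interval in $x_i$ with a box in $H$. We use these boxes to define
$\U(H,\R\times\Lambda)$. For every $W_1\in\U(\Mbar,\Lambda)$, the operator
$\omega(x_i)W_1\omega(x_i)$ has a left symbol with respect to $t_i$, which is
unique and belongs to
\begin{equation}\label{symbol}
C_b^\infty\bigl(\R_{t_i},\,\U(H,\R_\tau\times\Lambda)\bigr).
\end{equation}
For a box operator this is the definition of $\B(\Lambda)$, with the tangential
covariable $\tau$ counted as a parameter. For an element of $\Reg$ the symbol
has the kernels $\int e^{-\sqrt{-1}\,(t_i-t_i')\tau}\kappa\,dt_i'$, where
$\kappa$ now includes the cut-offs. By \eqref{kernel} they satisfy the same
estimates on $H$, with parameter $(\tau,\lambda)$, as do all their
$t_i$-derivatives, uniformly in $t_i$.

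Let $\varphi,\psi$ be supported in $\{x_i<\eps\}$, and let $a$ be the symbol of
$W_0=\varphi W\psi\in\Cu$. Let $\Theta$ be a composition of the operations
$\delta_j,\theta_j$ that belong to the singular hypersurfaces $H\cap H_j$ of
$H$. In the collar of $H$, the $V_j$ and $t_j$ with $j\neq i$ do not depend on
$t_i$, and $V_i=\partial_{t_i}$ where $x_i<\eps$. Therefore
$$
\Theta\,\delta_i^l\,W_0\in\U\quad\text{has the symbol}\quad
\Theta\,(t_i^2\partial_{t_i})^la=\Theta\,\partial_{x_i}^la .
$$
By \eqref{symbol}, applied for all $\Theta$ and $l$, the symbol $a$ is a smooth
function of $x_i\in(0,\eps)$ with values in $\Cu(H,\R\times\Lambda)$, and all
its derivatives are bounded. So it extends smoothly to $x_i=0$. By induction,
$a\in C^\infty([0,\eps),\Psicu^{\mu,d'}(H,\R\times\Lambda))$. This is iii), with
$C=0$.
\end{proof}

\begin{remark}\label{splitting}
By Proposition~\ref{module}, the first entry of $\Pm$ is $P^++G$. Here
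$P=\sum\chi_\nu\op(p_\nu)\varphi_\nu$, with $p_\nu$ the symbol of the usual
parametrix of $A$ in $U_\nu$, and $G$ is a sum of singular Green box operators
and an element of $\Reg$. One can arrange that $P^+$ and $G$ lie in the cusp
calculus separately.

Indeed, the homogeneous terms of $p_\nu$ are obtained from the coefficients of
$A$ by differentiation, multiplication, and inversion of the principal symbol.
So $p_\nu$ may be chosen smooth in $x$ up to $x=0$. It suffices to show that
then $P^+\in\Cu$. If $U_\nu$ meets $H_i$, we have
\begin{gather*}
\delta_i\op(p_\nu)=\op(\partial_{x_i}p_\nu),\qquad
[t_i,\op(p_\nu)]=-\op(D_{\tau_i}p_\nu),\\
\theta_iW=W-2[t_i,W]x_i+[t_i,[t_i,W]]x_i^2 .
\end{gather*}
Hence $\delta_i$ and $\theta_i$ preserve the span of the box operators
$\varphi\op(p)^+\psi$ in $U_\nu$ with $\varphi$, $\psi$, and $p$ smooth in $x$.
If $U_\nu$ misses $H_i$, then $t_i$ is smooth on $U_\nu$ and $V_i$ is a
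tangential vector field, so $\delta_i$ and $\theta_i$ preserve the space of all
box operators in $U_\nu$. Operations with different indices commute, and we may
apply those of the first kind first. Thus every $\Theta P^+$ lies in $\U$, as
required.
\end{remark}

\end{document}
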